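\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\title{Which inner functions have an independent partner?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

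\begin{abstract}
Outside an explicit class of Blaschke products with very sparse zeros, an inner function is shown to be independent of some nonconstant inner function exactly when its angular derivative is infinite almost everywhere. The criterion covers every inner function with a singular factor, and every Blaschke product whose zeros satisfy $1-|a_k|\ge \exp(-k^{1/2000})$. Some condition of this Diophantine type is unavoidable: exponentially good approximation by finite Blaschke products, along any sequence of degrees, rules out independence. For approximate independence the criterion holds with no exceptions.
\end{abstract}

\section{Introduction}

\noindent\textbf{Background.}
We write $\D$ for the unit disk, $\T$ for its boundary and $\sigma$ for normalized arc length, and regard inner functions as random variables on $(\T,\sigma)$. A \emph{partner} of a nonconstant inner function $\varphi$ is a nonconstant inner function $\psi$ independent of $\varphi$. Composing either function with an automorphism of $\D$ does not affect this relation. When $\varphi(0)=\psi(0)=0$, it says that $\ip{\varphi^m}{\psi^n}=0$ for all $m,n\ge1$.

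Forelli asked whether any inner function has a partner. The question was studied by Richards in 1974 and was recently answered affirmatively by Fu, Guo, Li and Qiu \cite{FGLQ}. Their theorem has since led to a description of the boundary distributions of Hardy functions \cite{FLZ}. The construction in \cite{FGLQ} changes both functions at every step, so that neither can be specified in advance. Its authors ask what geometric conditions on the zeros govern independence, and how large the set of independent pairs is. This paper is about the following problem.

\begin{quote}\emph{Which inner functions have a partner?}\end{quote}

Let $a_1,a_2,\dots$ be the zeros of $\varphi$, repeated according to multiplicity and listed by nondecreasing modulus, and let $\mu$ be the measure defining its singular factor. The modulus of the angular derivative at $\zeta\in\T$ is (see \cite{AC,Saksman})
\begin{equation}\label{eq:derivative}
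|\varphi'(\zeta)|=\lim_{r\to1}\frac{1-|\varphi(r\zeta)|^2}{1-r^2}
=\sum_k\frac{1-|a_k|^2}{|\zeta-a_k|^2}+2\int_\T\frac{d\mu(\xi)}{|\zeta-\xi|^2}\in(0,\infty].
\end{equation}
It was observed in \cite{FGLQ} that a function with a partner must satisfy
\begin{equation}\tag{F}\label{F}
|\varphi'(\zeta)|=\infty\quad\text{for almost every }\zeta\in\T .
\end{equation}
Equivalently, almost all Aleksandrov--Clark measures of $\varphi$ are non-atomic. By Rokhlin's theory \cite{Rokhlin}, this is the condition for the existence of a uniformly distributed \emph{measurable} function independent of $\varphi$. The issue is what more is needed to make that function analytic.

\smallskip\noindent\textbf{Main results.}
The answer involves the tails
\[
\tau_d(\varphi):=\mu(\T)+\sum_{k>d}(1-|a_k|),
\]
and the following condition of Diophantine type:
\begin{equation}\tag{D}\label{D}
\tau_d(\varphi)\ge\exp\big(-d^{1/1000}\big)\quad\text{for all large }d .
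\end{equation}

\begin{theorem}\label{thm:main}
An inner function satisfying \eqref{D} has a partner if and only if it satisfies \eqref{F}.
\end{theorem}

The partner can be taken to vanish at the origin or, by Frostman's theorem, to be a Blaschke product. The proof does not use the existence theorem of \cite{FGLQ}, and so gives a new proof that independent inner functions exist.

Condition \eqref{D} cannot be omitted. Let $\mathcal B_d$ be the set of finite Blaschke products of degree at most $d$, and let $\dist$ denote distance in $L^2$. Comparing $\varphi$ with its partial products gives $\dist(\varphi,\mathcal B_d)^2\le2\tau_d(\varphi)$.

\begin{theorem}\label{thm:obstruction}
If $\varphi$ has a partner, then $\dist(\varphi,\mathcal B_d)^{1/d}\to1$. In particular $\tau_d(\varphi)\ge e^{-o(d)}$.
\end{theorem}

This obstruction concerns exact independence only.

\begin{theorem}\label{thm:almost}
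For an inner function $\varphi$ with $\varphi(0)=0$, the following are equivalent.
\begin{enumerate}
\item $\varphi$ satisfies \eqref{F}.
\item For some inner $\psi$, the distribution of $(\varphi,\psi)$ has a bounded density on $\T^2$.
\item For every $\varepsilon>0$ there is an inner $\psi$ with $\psi(0)=0$ such that the distribution of $(\varphi,\psi)$ has a density within $\varepsilon$ of $1$ in $L^\infty(\T^2)$.
\end{enumerate}
\end{theorem}

To prove Theorem~\ref{thm:main} we must make the conditional expectation of every power $\psi^n$ given $\varphi$ vanish, without changing $\varphi$. As in \cite{FGLQ}, two operations alternate. The first adds a term of high frequency and increases the modulus; it uses only \eqref{F}. The second corrects the first $N$ conditional moments to within $2^{-N}$; it uses only \eqref{D}. The correction is the main new ingredient. It takes place on a tiny union of arcs above which $|\varphi|$ is bounded away from one. Each such arc carries a positive weight with \emph{constant} conditional expectation, which becomes analytic when multiplied by $\varphi$.

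\smallskip\noindent\textbf{Further applications and related problems.}
Theorem~\ref{thm:main} gives a geometric condition of the kind asked for in \cite{FGLQ}.

\begin{corollary}\label{cor:zeros}
An inner function with a nontrivial singular factor has a partner if and only if it satisfies \eqref{F}. An infinite Blaschke product with $1-|a_k|\ge\exp(-k^{1/2000})$ for all large $k$ has a partner if and only if
\[
\sum_k\frac{1-|a_k|}{|\zeta-a_k|^2}=\infty\quad\text{for almost every }\zeta\in\T.
\]
\end{corollary}

One member of an independent pair can therefore be written down. For $p>1$, the Blaschke product with zeros $a_k=(1-k^{-p})e^{i\log k}$, $k\ge1$, has a partner exactly when $p\le2$. On the other hand, Section~\ref{sec:examples} gives an explicit Blaschke product with $|\varphi'|=\infty$ everywhere and no partner. Concerning the size of the set of independent pairs, we obtain the following.

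\begin{corollary}\label{cor:size}
In the space of inner functions vanishing at the origin, with the $L^2$ metric, those having a partner form a set that is dense and meagre.
\end{corollary}

If $\psi$ is a partner of $\varphi$ and both vanish at the origin, then the functions $\varphi\circ\psi^{\circ n}$, $n\ge0$, are jointly independent (Richards; see \cite{FGLQ}). Hence every $\varphi$ with $\varphi(0)=0$ satisfying \eqref{F} and \eqref{D} is the image of the first coordinate under an isometric composition operator $H^p(\T^\infty)\to H^p(\T)$.

We have not optimized the exponent in \eqref{D}, and we do not close the gap between Theorems~\ref{thm:main} and~\ref{thm:obstruction}. Sibilev's uniqueness theorem for Wolff--Denjoy series \cite{Sibilev} suggests where the threshold may lie.
\begin{quote}\emph{Is the existence of a partner equivalent to \eqref{F} together with $\sum_d d^{-2}\log(1/\tau_d(\varphi))<\infty$?}\end{quote}

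\section{Construction of a partner}

Unless stated otherwise, $\varphi(0)=0$ in this section. Then $\varphi$ preserves $\sigma$, and the conditional expectation given $\varphi$ is
\[
\E f=\sum_{m\in\mathbb Z}\ip{f}{\varphi^m}\varphi^m ,\qquad f\in L^2 .
\]
We write $\E f^n$ for $\E(f^n)$ and put $\A:=\{F\circ\varphi:F\in H^\infty\}$. The formula for $\E$ shows that
\begin{equation}\label{eq:module}
\E(zH^\infty)\subset\varphi\A,\qquad \E(af)=a\,\E f\quad(a\in\A).
\end{equation}
An inner function $\psi$ with $\E\psi^n=0$ for all $n\ge1$ is a partner of $\varphi$ and vanishes at the origin.

Outer functions are normalized to be positive at the origin. If $F$ is outer and $|F|\le1$, then
\begin{equation}\label{eq:outer}
\|1-F\|_2^2\le2(1-F(0))\le2\int_\T\log\frac1{|F|}\,d\sigma .
\end{equation}
If moreover $|F|$ is $\varphi$-measurable, then $F\in\A$.

\subsection{Adding oscillation}

The first lemma is a form of Wiener's lemma for the Aleksandrov--Clark measures.

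\begin{lemma}\label{lem:osc}
Suppose that $\varphi$ satisfies \eqref{F}. For $f,O\in H^\infty$ and $N\ge1$,
\[
\liminf_{l\to\infty}\sum_{n=1}^N\big\|\E(f+z^lO)^n-\E f^n\big\|_2=0 .
\]
\end{lemma}

\begin{proof}
By Parseval's identity,
\[
(1-r^2)\sum_{l\ge0}r^{2l}\|\E z^l\|_2^2
=(1-r^2)\sum_{m\ge0}\int_\T|\varphi(r\zeta)|^{2m}d\sigma
=\int_\T\frac{1-r^2}{1-|\varphi(r\zeta)|^2}\,d\sigma .
\]
The last integrand is at most $1$ by the Schwarz lemma, and tends to $0$ almost everywhere by \eqref{F}. Hence $\|\E z^l\|_2\to0$ in Ces\`aro mean. The same follows for $\|\E(z^{bl}F)\|_2$ for each fixed integer $b\ge1$, first for polynomials $F$ and then for all $F\in H^2$. By the binomial formula, $(f+z^lO)^n-f^n$ is a finite sum of terms $z^{bl}F$ of this kind.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $(f_j)_{j\ge1}$ be bounded in $L^2$, with $f_{j+1}=f_j+y_j+e_j$, where $\sum\|e_j\|_2<\infty$ and $|\ip{y_i}{y_j}|\le2^{-i-j}$ for $i<j$. Then $\|y_j\|_2\to0$ and $(f_j)$ converges in $L^2$.
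\end{lemma}

\begin{proof}
The numbers $\|\sum_{j=p}^qy_j\|_2^2$ and $\sum_{j=p}^q\|y_j\|_2^2$ differ by at most $4^{1-p}$. The first is bounded, so $\sum\|y_j\|_2^2<\infty$, and then $\sum y_j$ converges.
\end{proof}

These lemmas suffice for Theorem~\ref{thm:almost}. Adding high-frequency terms of prescribed modulus is a standard way to build inner functions; see \cite{Rudin}, and \cite{FLZ} for a recent use.

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Clearly (iii) implies (ii). That (ii) implies (i) is the argument of \cite{FGLQ}: if the density is at most $K$, then $\{\varphi^m\psi^n\}_{m,n\ge0}$ is a Bessel sequence with bound $K$. Testing on the Szeg\H{o} kernel gives
\[
\frac{1-|\varphi(z)|^2}{1-|z|^2}\ge\frac1{K(1-|\psi(z)|^2)},
\]
and the right side tends to infinity along almost every radius.

Assume (i) and let $0<\varepsilon<1$. Put $\Sigma(f):=\sum_{n\ge1}|\E f^n|$ and $f_1=0$. Suppose $f_j\in zH^\infty$ is given, with $\|f_j\|_\infty<1$. Let $O_j$ be outer with $|O_j|=(1-|f_j|)/2$, and set
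\[
y_j=z^lO_j,\qquad g=f_j+y_j,\qquad \delta=2^{-j-2}\varepsilon .
\]
For every $l\ge1$ we have $\|g\|_\infty\le\rho:=(1+\|f_j\|_\infty)/2$. Fix $N$ with $\sum_{n>N}\rho^n\le\delta$. Let $h\in\A$ be outer, of modulus $\delta$ on the set where $\sum_{n\le N}|\E g^n-\E f_j^n|>\delta$ and of modulus $1$ elsewhere. By Lemma~\ref{lem:osc}, \eqref{eq:outer} and the Riemann--Lebesgue lemma, we can choose $l$ so that $\|1-h\|_2\le2^{-j}$ and $|\ip{y_i}{y_j}|\le2^{-i-j}$ for $i<j$.

Put $f_{j+1}=hg$. Since $\E f_{j+1}^n=h^n\E g^n$, we have $\Sigma(f_{j+1})\le\Sigma(f_j)+2\delta$ almost everywhere. By Lemma~\ref{lem:conv}, $f_j$ converges to some $\psi\in zH^2$ and $\|1-|f_j|\|_2\to0$. So $\psi$ is inner, and $\Sigma(\psi)\le\varepsilon/2$. If $\E\psi^n=c_n\circ\varphi$, then the distribution of $(\varphi,\psi)$ has density $1+2\Rea\sum_{n\ge1}c_n(\alpha)\ol w^{\,n}$ at $(\alpha,w)\in\T^2$. This proves (iii).
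\end{proof}

\subsection{An exponentially accurate correction}

For an arc $I$ with center $\zeta_I$, write $|I|=\sigma(I)$ and $z_I=(1-|I|)\zeta_I$. The next definition and lemma do not require $\varphi(0)=0$.

\begin{definition}
Let $\lambda\in(0,1)$, let $N\ge2$ be an integer, and let $0<s\le N^{-300}$. An \emph{$(N,s)$-reservoir at level $\lambda$} is a finite family of arcs $I$ such that
\begin{enumerate}
\item $|I|\le s$ and $|\varphi(z_I)|\le\lambda$;
\item the concentric arcs $I^*$ of length $N^{50}|I|$ are pairwise disjoint;
\item $\kappa:=\sum|I|$ lies between $N^{50}s$ and $2N^{50}s$.
\end{enumerate}
Its \emph{support} is $\Delta:=\bigcup I^*$. Note that $\sigma(\Delta)=N^{50}\kappa\le2s^{2/3}$.
\end{definition}

\begin{lemma}\label{lem:supply}
If $\varphi$ satisfies \eqref{D}, then there are $(N_j,s_j)$-reservoirs, $j\ge1$, all at level $e^{-1/324}$, with $N_j\ge2^j$ and
\begin{equation}\label{eq:schedule}
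\exp\big(-10N_j^{3/4}\big)\le s_{j+1}\le s_j^{10}.
\end{equation}
\end{lemma}

The proof is postponed to Section~\ref{sec:supply}. We first show what a single reservoir can do. The factor $\Xi$ below will serve to make the output small on the support of the next reservoir.

\begin{proposition}\label{prop:correction}
Let $\Delta$ be the support of an $(N,s)$-reservoir at level $\lambda$, with $N\ge N_0(\lambda)$. Let $g\in zH^\infty$ and $\Xi\in H^\infty$ be bounded by $1$, and suppose that
\[
|g|\le2s\ \text{ on }\Delta,\qquad \|\E g^n\|_1\le s^2\quad(1\le n\le N),\qquad \|1-\Xi\|_2\le s^2 .
\]
Then there is $\widetilde g\in zH^\infty$ such that
\[
|\widetilde g|\le|\Xi|,\qquad \|\widetilde g-g\|_2\le C(\lambda)N^{-1/2},\qquad \|\E\widetilde g^{\,n}\|_\infty\le2^{-N}\quad(1\le n\le N).
\]
\end{proposition}

The proof has three steps.
\begin{itemize}
\item We build a family $G_u$ of perturbations of $g$, indexed by $u\in\C^N$, in which each arc of the reservoir carries a phase $x_I$.
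\item For suitable phases, the map sending $u$ to the normalized conditional moments of $G_u$ is close to the identity over most of $\T$.
\item We find an approximate zero of this map by a damped iteration inside $\A^N$, and suppress the exceptional set with an outer function from $\A$.
\end{itemize}

\begin{proof}
All constants depend only on $\lambda$. Put $\theta=N^{-5}$ and $R=N^9$, and give $\C^N$ the norm $\|u\|=\sum|u_l|$. Pointwise statements hold almost everywhere on $\T$. For a given arc $I$ we use the variable $y=|z-\zeta_I|/|I|$.

\medskip\noindent\emph{Step 1.} Define
\[
k_I(z)=|I|\,\frac{1-\ol{\varphi(z_I)}\varphi(z)}{1-\ol{z_I}z},\qquad W_I=|k_I|^2 .
\]
As $|\varphi(z_I)|\le\lambda$, we have $W_I\asymp(1+y^2)^{-1}$. On $\T$,
\[
\varphi\,\ol{k_I}=|I|\,z\,\frac{\varphi(z)-\varphi(z_I)}{z-z_I},
\]
so $\varphi W_I\in zH^\infty$. Hence the real function $W_I$ is orthogonal to $\varphi^m$ for all $m\ne0$. We have obtained
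\begin{equation}\label{eq:W}
\varphi W_I\in zH^\infty,\qquad \E W_I=\beta_I,\quad\text{where }\beta_I\asymp|I|\text{ is a constant.}
\end{equation}
(This is an instance of the isometry in Clark's theorem; see \cite{Saksman}.) Put $\beta=\sum\beta_I\asymp\kappa$.

Next, with $r=1-R|I|$, let
\[
p_I(z)=\frac{(1-r)^2\,\ol{\zeta_I}z}{(1-r\ol{\zeta_I}z)^2}\in zH^\infty .
\]
Then $|p_I|\le1$, $|p_I|\asymp(1+y^2/R^2)^{-1}$ and $|1-p_I|\le3y/R$. Consequently
\begin{equation}\label{eq:p}
W_I\lesssim|p_I|\lesssim R^2W_I,\qquad \|p_I\|_1\le R|I|,\qquad \int_{\T\setminus I^*}|p_I|\,d\sigma\lesssim N^{-32}|I| .
\end{equation}
For $n\le N$ we have $|1-p_I^{n-1}|\le\min(2,3Ny/R)\lesssim\sqrt{Ny/R}$, and therefore
\begin{equation}\label{eq:flat}
\int_\T|1-p_I^{n-1}|\,W_I\,d\sigma\lesssim N^{-4}|I| .
\end{equation}

Write $\sum|p_I|=P+T$, where $P=\sum|p_I|\one_{I^*}\le\one_\Delta$. Let $\Omega$ be outer with $|\Omega|=(1+T/\theta)^{-1}$. By \eqref{eq:p} and \eqref{eq:outer},
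\begin{equation}\label{eq:Omega}
\|P\|_2^2\le N^9\kappa,\qquad \|T\|_1\lesssim N^{-32}\kappa,\qquad \|1-\Omega\|_2^2\lesssim N^{-27}\kappa .
\end{equation}
Given phases $x_I\in\T$, to be chosen later, and $\|u\|\le2\theta$, set
\[
v_{I,u}=x_Ip_I+\varphi W_I\sum_{l=1}^Nu_l\,\ol{x_I}^{\,l-1},\qquad
G_u=\Xi\Big(g+\Omega\sum_Iv_{I,u}\Big)\in zH^\infty .
\]
We have $|v_{I,u}|\le(1+C\theta)|p_I|$ and $|\Omega|\sum|p_I|\le\one_\Delta+\theta$. Since $|g|\le2s\le\theta$ on $\Delta$, it follows that
\begin{equation}\label{eq:G}
|G_u|\le(1+C_1\theta)|\Xi|,\qquad \|G_u-g\|_2\lesssim\theta .
\end{equation}
Define $\F=(\F_1,\dots,\F_N)$ by
\begin{equation}\label{eq:Fdef}
\E G_u^n=n\beta\varphi\,\F_n(u).
\end{equation}
By \eqref{eq:module}, each $\F_n$ is a polynomial in $u$ with coefficients in $\A$. Thus $\F$ is a polynomial self-map of $\C^N$ at almost every point of $\T$. Also by \eqref{eq:module}, the relations \eqref{eq:G} and \eqref{eq:Fdef} remain valid for $u\in\A^N$ with $\|u\|\le2\theta$ pointwise.

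\medskip\noindent\emph{Step 2.} We claim that for suitable phases there is a bounded $\varphi$-measurable function $M$ with
\begin{equation}\label{eq:M}
\sup_{\|u\|\le2\theta}\|\F(u)-u\|\le M,\qquad \|M\|_1\lesssim\theta N^{-3}.
\end{equation}
Compare $G_u$ with $G_u^0=g\one_{\T\setminus\Delta}+\sum v_{I,u}\one_{I^*}$, whose summands have disjoint supports. We have
\[
|G_u-G_u^0|\lesssim U:=|1-\Xi|+s\one_\Delta+T+|1-\Omega|P,
\]
and $\|U\|_1\lesssim N^{-9}\kappa$ by \eqref{eq:Omega} and the Cauchy--Schwarz inequality. Both $G_u$ and $G_u^0$ are bounded by $1+C\theta$, and $(1+C\theta)^N\lesssim1$. Moreover $(G_u^0)^n$ differs from $g^n+\sum v_{I,u}^n$ by $O(s\one_\Delta+T)$. Hence, for $1\le n\le N$,
\[
\Big|G_u^n-g^n-\sum_Iv_{I,u}^n\Big|\lesssim nU .
\]
Since $W_I^2\lesssim W_I$, Taylor's formula gives
\[
v_{I,u}^n=x_I^np_I^n+n\varphi\,p_I^{n-1}W_I\sum_{l=1}^Nu_lx_I^{n-l}+O(n^2\theta^2W_I).
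\]
Apply $\E$ and divide by $n\beta\varphi$. If $p_I^{n-1}$ is replaced by $1$ in the middle term, then by \eqref{eq:W} the terms with $l=n$ add up to exactly $u_n$. We obtain
\begin{align*}
|\F_n(u)-u_n|\lesssim{}&\frac{\E U+|\E g^n|}{\kappa}
+\frac\theta\kappa\sum_I\E\big(|1-p_I^{n-1}|W_I\big)+N\theta^2\\
&+\frac1\kappa\Big|\sum_Ix_I^n\,\E p_I^n\Big|
+\frac\theta\kappa\sum_{\substack{1\le l\le N\\ l\ne n}}\Big|\sum_Ix_I^{n-l}\beta_I\Big| .
\end{align*}
The right side does not depend on $u$. Let $M$ be a suitable constant times its sum over $n\le N$.

The terms on the first line do not depend on the phases. They have $L^1$ norm $O(N^{-9})$, by the bound for $U$, the hypothesis on $g$, and \eqref{eq:flat}. For the second line, let the $x_I$ be independent and uniformly distributed on $\T$. By \eqref{eq:W} and \eqref{eq:p},
\[
\|\E p_I^n\|_2^2\le\big\|\E|p_I|\big\|_\infty\|p_I\|_1\lesssim R^3|I|^2,
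\]
while $\sum|I|^2\le s\kappa\le N^{-50}\kappa^2$. By orthogonality of the phases, the $L^1$ norms of the two terms on the second line have mean values $O(R^{3/2}N^{-25})$ and $O(\theta N^{-24})$. Both are $O(N^{-9})$. So some choice of phases gives $\|M\|_1\lesssim N^{-8}$, which is \eqref{eq:M}.

\medskip\noindent\emph{Step 3.} We use a damping factor of the type employed for truncation in \cite{FGLQ}. Write $M=M_0\circ\varphi$, let $\Lambda$ be the Herglotz integral of $NM_0/\theta$, and put
\[
\chi=\frac1{1+\Lambda\circ\varphi}\in\A .
\]
Then $|\chi|\le1$, $|\chi|M\le\theta/N$, and $|1-\chi|^2\le\Rea(1-\chi)\le1$. Integrating, $\|1-\chi\|_2^2\le\Lambda(0)\lesssim N^{-2}$. So the $\varphi$-measurable set $A=\{|1-\chi|>1/8\}$ has $\sigma(A)\lesssim N^{-2}$.

Define $u^i\in\A^N$ by $u^0=0$ and
\[
u^{i+1}=u^i-\chi\F(u^i)=(1-\chi)u^i-\chi\big(\F(u^i)-u^i\big).
\]
By induction and \eqref{eq:M}, $\|u^i\|\le i\theta/N$ almost everywhere for $i\le N+1$.

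Consider a point outside $A$. There $|\chi|\ge7/8$, so $M\le\theta/7$ once $N\ge8$. By Cauchy's estimate and \eqref{eq:M}, the map $\F(u)-u$ is Lipschitz with constant $1/7$ on the ball $\|u\|\le\theta$. Thus $u\mapsto u-\chi\F(u)$ is Lipschitz on this ball with constant $1/8+1/7<1/2$. The ball contains $u^0,\dots,u^N$, and so
\[
\|\chi\F(u^N)\|=\|u^{N+1}-u^N\|\le2^{-N}\theta .
\]
By \eqref{eq:Fdef}, for large $N$ the function $G=G_{u^N}$ satisfies $|\E G^n|\le2^{-N}$ outside $A$ for $1\le n\le N$.

Finally, let $h\in\A$ be outer, of modulus $2^{-N}$ on $A$ and $1$ elsewhere. By \eqref{eq:outer}, $\|1-h\|_2^2\lesssim N^{-1}$. Put $\widetilde g=hG/(1+C_1\theta)$. The first two conclusions follow from \eqref{eq:G}. The third follows from $\E\widetilde g^{\,n}=h^n(1+C_1\theta)^{-n}\E G^n$, both on $A$ and off $A$.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
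The necessity of \eqref{F} follows from Theorem~\ref{thm:almost}, after both functions are normalized at the origin.

Conversely, let $\varphi$ satisfy \eqref{F} and \eqref{D}. Take the reservoirs of Lemma~\ref{lem:supply}, with supports $\Delta_j$. Now compose $\varphi$ with an automorphism of $\D$ to get $\varphi(0)=0$. This preserves \eqref{F}, and the same families of arcs are reservoirs at another fixed level $\lambda<1$. Discarding finitely many of them, we may assume that all $N_j$ are as large as needed below.

We construct $f_j\in zH^\infty$, starting from $f_1=0$, such that
\begin{equation}\label{eq:induction}
\|f_j\|_\infty<1,\qquad |f_j|\le s_j\ \text{ on }\Delta_j,\qquad \|\E f_j^n\|_\infty\le s_j^3\quad\text{for all }n\ge1 .
\end{equation}
Given $f_j$, let $O_j$ be outer, of modulus $s_j$ on $\Delta_j$ and $1-|f_j|$ elsewhere. By Lemma~\ref{lem:osc} there is $l\ge1$ such that $y_j=z^lO_j$ and $g_j=f_j+y_j$ satisfy
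\[
\|\E g_j^n\|_1\le s_j^2\quad(1\le n\le N_j),\qquad |\ip{y_i}{y_j}|\le2^{-i-j}\quad(i<j).
\]
Also $|g_j|\le1$ on $\T$ and $|g_j|\le2s_j$ on $\Delta_j$. Let $\Xi_j$ be outer, of modulus $s_{j+1}$ on $\Delta_{j+1}$ and $1$ elsewhere. By \eqref{eq:outer} and \eqref{eq:schedule},
\[
\|1-\Xi_j\|_2^2\le4s_{j+1}^{2/3}\log(1/s_{j+1})\le s_{j+1}^{1/2}\le s_j^5 .
\]
So Proposition~\ref{prop:correction} applies to $g_j$, $\Xi_j$ and the $j$th reservoir. With $\widetilde g_j$ the function it provides, put
\[
f_{j+1}=\big(1-N_j^{-1/10}\big)\,\widetilde g_j .
\]
The first two conditions in \eqref{eq:induction} hold for $j+1$ because $|\widetilde g_j|\le|\Xi_j|$. For $n\le N_j$ we have $\|\E f_{j+1}^n\|_\infty\le2^{-N_j}$. For $n>N_j$ we have $\|\E f_{j+1}^n\|_\infty\le\|f_{j+1}\|_\infty^n\le\exp(-N_j^{9/10})$. By \eqref{eq:schedule}, both bounds are at most $s_{j+1}^3$. This completes the induction.

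We have $f_{j+1}=f_j+y_j+e_j$ with $\|e_j\|_2\lesssim N_j^{-1/10}$, which is summable. By Lemma~\ref{lem:conv}, $f_j$ converges to some $\psi\in zH^2$, and
\[
\|1-|f_j|\|_2^2\le\|y_j\|_2^2+\sigma(\Delta_j)\longrightarrow0 .
\]
Hence $\psi$ is inner. For each $n\ge1$, $f_j^n\to\psi^n$ in $L^2$, so \eqref{eq:induction} gives $\E\psi^n=0$. Thus $\psi$ is a partner of $\varphi$.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:supply}}\label{sec:supply}

Let $\nu=\mu+\sum(1-|a_k|)\delta_{a_k}$, a finite measure on $\ol\D$, and put $Z_s=\{1-s\le|w|\le1\}$. For a half-open dyadic arc $J$, let $Q_J=\{r\zeta:\zeta\in J,\ 1-|J|\le r\le1\}$. Call an arc $I$ \emph{low} if $|\varphi(z_I)|\le e^{-1/324}$.

The canonical factorization and the inequality $\log(1/x)\ge(1-x^2)/2$ give
\[
\log\frac1{|\varphi(z)|}\ge\frac12\int\frac{1-|z|^2}{|1-\ol wz|^2}\,d\nu(w).
\]
Suppose that $I$ and $J$ are dyadic arcs of equal length, both inside an arc of length $q|J|$. Then $|1-\ol wz_I|\le9q|J|$ for $w\in Q_J$, and hence
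\begin{equation}\label{eq:low}
\nu(Q_J)\ge q^2|J|/2\quad\Longrightarrow\quad I\text{ is low}.
\end{equation}

\medskip\noindent\emph{Step 1: if $N$ is large and $s=2^{-i}$ satisfies $\nu(Z_s)\ge N^{303}s$, then there is an $(N,s)$-reservoir.}
Since $\nu$ is finite, $s\le N^{-300}$. Put $q=N^{101}$. We first find disjoint low arcs of length at most $s$ and total length at least $qs$.

If some dyadic $J$ of length $s$ has $\nu(Q_J)\ge q^2s$, take $q$ consecutive dyadic arcs starting with $J$; they are low by \eqref{eq:low}. Otherwise, call a dyadic arc $J$ \emph{heavy} if $|J|\le s$ and $\nu(Q_J)\ge|J|/2$. Heavy arcs are low by \eqref{eq:low}. A maximal heavy arc satisfies $\nu(Q_J)\le q^2|J|$, because either $|J|=s$ or its parent is not heavy. Each zero $a\in Z_s$ lies in a box $Q_J$ with $|J|/2<1-|a|\le|J|\le s$, and this $J$ is heavy. Since $\mu$ is singular, $\mu$-almost every point also lies in a heavy arc. So the boxes of the maximal heavy arcs carry $\nu|_{Z_s}$, and these arcs have total length at least $\nu(Z_s)/q^2\ge qs$.

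Keep finitely many of our low arcs, of total length at least $qs/2$, and apply Vitali's covering lemma to the arcs $I^*$. This gives a subfamily with disjoint $I^*$ and $\sum|I|\ge qs/(6N^{50})\ge N^{50}s$. Removing arcs one at a time brings the sum into $[N^{50}s,2N^{50}s]$.

\medskip\noindent\emph{Step 2: for all large $N$, some $s=2^{-i}\ge e^{-\sqrt N}$ satisfies $\nu(Z_s)\ge N^{303}s$.}
If not, then for each dyadic $s\in[e^{-\sqrt N},1]$ the ring $\{s/2<1-|w|\le s\}$ contains fewer than $2N^{303}$ zeros. Let $s_*$ be the smallest such $s$. At most $d=N^{304}$ zeros lie outside $Z_{s_*}$, so
\[
\tau_d(\varphi)\le\nu(Z_{s_*})\le2N^{303}e^{-\sqrt N}.
\]
For large $N$ this contradicts \eqref{D}, which gives $\tau_d(\varphi)\ge\exp(-N^{0.304})$.

\medskip\noindent\emph{Step 3: choice of scales.}
For large $N$, let $e^{-t(N)}$ be the largest dyadic $s\le1$ with $\nu(Z_s)\ge N^{303}s$. Then $t$ is nondecreasing, $t(N)\to\infty$, and $t(N)\le\sqrt N$. Call $N$ \emph{good} if $10t(N)\le t(N')\le N^{3/4}$ for some $N'$.

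For every large $N$ there is a good $N^*\ge N$ with $t(N^*)\le10t(N)$. Indeed, if $N$ itself is not good, let $N^*$ be the largest integer with $t(N^*)<10t(N)$. Then
\[
10t(N^*)\le100\sqrt N\le N^{3/4}<t(N^*+1)\le\sqrt{N^*+1}\le(N^*)^{3/4},
\]
so $N^*$ is good.

Start with a large good $N_1$. Given a good $N_j$, take the corresponding $N'$, and then a good $N_{j+1}\ge N'$ with $t(N_{j+1})\le10t(N')$. This yields
\[
10t(N_j)\le t(N_{j+1})\le10N_j^{3/4},
\]
which is \eqref{eq:schedule} for $s_j=e^{-t(N_j)}$. Finally $N_j\ge t(N_j)^2\ge2^j$, and Step 1 supplies the reservoirs. \qed

\section{Inner functions without a partner}

\subsection{The obstruction}

The idea is that a very good approximation of $\varphi$ in $\mathcal B_d$ produces a quadrature formula with $d$ nodes that is too accurate to exist. The last step below resembles Gonchar's uniqueness arguments for functions with rapid rational approximation \cite{Gonchar}.

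\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $\psi$ be a partner of $\varphi$. Composition with an automorphism changes $\dist(\varphi,\mathcal B_d)$ by a bounded factor, so we may assume $\varphi(0)=\psi(0)=0$. If the conclusion fails, there is $\eta>0$ such that
\[
\dist(\varphi,\mathcal B_d)<\epsilon:=e^{-\eta d}
\]
for infinitely many $d$. In what follows $d$ is large and runs through this set.

\medskip\noindent\emph{Step 1.} Take an element of $\mathcal B_d$ within $\epsilon$ of $\varphi$. A Blaschke factor with zero $a$ is within $\sqrt{2(1-|a|)}$ of a unimodular constant in $L^2$. Replacing the factors with $1-|a|<\epsilon^2$ by these constants, we get $B\in\mathcal B_d$ with
\[
\|\varphi-B\|_2\le3d\epsilon,\qquad |B(0)|\le3d\epsilon,\qquad \|B'\|_\infty\le2d\epsilon^{-2}.
\]
Let $V=\{\epsilon^{1/4}\le1-|\alpha|\le\epsilon^{1/8}\}$. By the bound on $B'$ and the Schwarz--Pick lemma,
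\[
B^{-1}(V)\subset V':=\{\epsilon^3\le1-|z|\le2\epsilon^{1/8}\}.
\]
For a regular value $\alpha\in V$ of $B$, define a complex measure with at most $d$ atoms in $\D$ by
\[
\omega_\alpha=\sum_{B(z)=\alpha}\frac{\alpha}{zB'(z)}\,\delta_{\psi(z)} .
\]
Let $h$ be holomorphic near $\ol\D$. The residue theorem and independence give, respectively,
\[
\int_\T\frac{\alpha\,h(\psi)}{B-\alpha}\,d\sigma=\int h\,d\omega_\alpha+\frac{\alpha h(0)}{B(0)-\alpha},
\qquad
\int_\T\frac{\alpha\,h(\psi)}{\varphi-\alpha}\,d\sigma=0 .
\]
The left sides differ by at most $\epsilon^{-1/2}\|\varphi-B\|_1\|h\|_\infty$. Hence
\begin{equation}\label{eq:quadrature}
\Big|\int h\,d\omega_\alpha-h(0)\Big|\le\epsilon^{1/3}\|h\|_\infty .
\end{equation}

\medskip\noindent\emph{Step 2.} Let $dA$ be area measure. For continuous $F\ge0$, a change of variables and the Schwarz--Pick lemma give
\[
\int_V\Big(\int F\,d|\omega_\alpha|\Big)\frac{dA(\alpha)}{1-|\alpha|^2}
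\le2\int_{B^{-1}(V)}\frac{F(\psi)\,|B'|}{1-|B|^2}\,dA
\le2\int_{V'}\frac{F(\psi(z))}{1-|z|^2}\,dA(z).
\]
For $F=1$ the right side is $O(d)$. For $F(x)=1-|x|$ it is $o(d)$, because $\psi$ is inner. Also $\int_V(1-|\alpha|^2)^{-1}dA\asymp d$. By Chebyshev's inequality we can choose $\alpha=\alpha(d)$ so that $\omega^d:=\omega_{\alpha(d)}$ satisfies
\[
\|\omega^d\|=O(1),\qquad \int(1-|x|)\,d|\omega^d|(x)\to0 .
\]
Along a subsequence, $\omega^d$ converges weak-$*$ to a measure $\omega$ on $\T$, and $\omega(\T)=1$ by \eqref{eq:quadrature}. Put
\[
K_d(w)=\int\frac{x}{x-w}\,d\omega^d(x),\qquad K(w)=\int_\T\frac{x}{x-w}\,d\omega(x).
\]
Then $K$ is holomorphic in $\D$ and $K(0)=1$. Moreover $K_d\to K$ in $L^1(dA)$ on each disk $|w|\le\rho<1$. To see this, split $\omega^d$ with a continuous cutoff that equals $1$ near $\T$ and vanishes near this disk. The outer part of $K_d$ converges boundedly to $K$. The inner part of $\omega^d$ has total variation tending to $0$, and the Cauchy kernel is locally integrable.

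\medskip\noindent\emph{Step 3.} Let $b_d\in\mathcal B_d$ vanish at the atoms of $\omega^d$. For $w\in\D$ other than these atoms, apply \eqref{eq:quadrature} to
\[
h(x)=x\,\frac{b_d(x)-b_d(w)}{x-w}.
\]
Here $h(0)=0$, $\|h\|_\infty\le2/(1-|w|)$ and $\int h\,d\omega^d=-b_d(w)K_d(w)$. Therefore
\[
|b_d(w)K_d(w)|\le\frac{2e^{-\eta d/3}}{1-|w|}.
\]
By Jensen's formula, $\int\log(1/|b_d(\rho\zeta)|)\,d\sigma\le d\log(1/\rho)$. So for $e^{-\eta/12}\le\rho\le e^{-\eta/24}$ we have $|b_d|\ge e^{-\eta d/6}$ on at least half of the circle $|w|=\rho$. Thus $K_d=O(e^{-\eta d/6})$ on at least half of the area of a fixed annulus. This is impossible, since $K_d\to K$ in measure there and $K\ne0$ almost everywhere.
\end{proof}

\subsection{Examples and proofs of the corollaries}\label{sec:examples}

Corollary~\ref{cor:zeros} follows from Theorem~\ref{thm:main} and \eqref{eq:derivative}, since $\tau_d\ge\mu(\T)$ and $\tau_d\ge1-|a_{d+1}|$.

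Consider the zeros $a_k=(1-k^{-p})e^{i\log k}$. Each $\zeta\in\T$ is within $1/k$ of $e^{i\log k}$ for infinitely many $k$, so the series in Corollary~\ref{cor:zeros} diverges everywhere when $p\le2$. When $p>2$, choose $\gamma\in(1/p,1/2)$. The $\gamma$th power of the $k$th term has integral $O(k^{-p\gamma})$, so the series converges almost everywhere. The first argument also shows that the singular inner function $S$ with measure $\sum k^{-2}\delta_{e^{i\log k}}$ satisfies \eqref{F}.

Next, let $n_1=2$, and let $\varphi$ be the Blaschke product with $n_k$ equally spaced zeros on each circle $|z|=1-n_k^{-2}$, where $n_{k+1}\ge2n_k$. Each circle contributes at least a fixed positive amount to \eqref{eq:derivative}, so $|\varphi'|=\infty$ everywhere on $\T$.
\begin{itemize}
\item If $n_{k+1}=n_k^2$, then $\tau_d\ge d^{-4}$ for $d\ge2$, and $\varphi$ has a partner by Theorem~\ref{thm:main}.
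\item If $n_{k+1}=2^{n_k}$, then $\tau_d\le2^{1-d/2}$ for $d=n_1+\dots+n_k$, and $\varphi$ has no partner by Theorem~\ref{thm:obstruction}.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
With $S$ as above and $t>0$, the function $\varphi S^t$ satisfies \eqref{F} and has a singular factor, so it has a partner. It tends to $\varphi$ in $L^2$ as $t\to0$. This proves density.

Finite Blaschke products are dense in our space, by Carath\'eodory's theorem \cite{Garnett}. Hence, for each $n$, the open set
\[
\bigcup_{d\ge n}\{\varphi:\dist(\varphi,\mathcal B_d)<e^{-d}\}
\]
is dense. By Theorem~\ref{thm:obstruction}, no function in the intersection of these sets has a partner.
\end{proof}

\end{document}
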